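\documentclass[letter,twocolumn]{jpsj2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.}\ }
\newcommand{\epf}{\hfill$\square$\smallskip}
\newcommand{\eg}{e_\mathrm{g}}

\title{Unbounded activation energies in the ground-state dynamics of the
$\pm J$ Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{%
The low-temperature Metropolis dynamics of the three-dimensional $\pm J$ Ising
spin glass is analyzed rigorously. Simulations have suggested that relaxation
toward the ground state is governed by a single energy gap, $4J$. We prove that
no finite gap suffices. An infinite system cooled from a random state through
temperatures $T_k\downarrow0$ reaches the ground-state energy if and only if
$\sum_k\exp(-\Gamma/T_k)$ diverges for every $\Gamma$. Otherwise the residual
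energy is positive and the ground-state domains remain bounded in probability.
This covers the quench to zero temperature and every logarithmic cooling. A
quench to a low temperature $T$ shows an energy plateau above the ground state,
with a lifetime exponential in $1/T$. For any $\Delta$, after a suitable finite
precooling, the residual energy stays positive uniformly in small $T$ for a
time $\exp(\Delta/T)$.
}

\kword{spin glass, ground-state dynamics, activation energy, residual energy,
simulated annealing}

\begin{document}
\maketitle

A spin glass at low temperature stays out of equilibrium for as long as it can
be observed. The replica-symmetry-breaking (RSB) theory\cite{RSB} and the
droplet theory\cite{droplet} both relate this to barriers of unbounded height,
but little has been proved for the short-range Edwards-Anderson (EA) model.
Most of our knowledge comes from simulations. There the spin-glass correlation
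length is fitted by $\xi(t)\sim t^{1/z(T)}$, with $z$ roughly proportional to
$1/T$.\cite{KC,Janus09}

Nakamura\cite{Nakamura} reported that this behavior ends near $T=0.5J$ in the
three-dimensional $\pm J$ Ising model. At lower temperatures $\xi(t)$ has a
plateau. The later data collapse as a function of $t\exp(-4J/T)$ and grow with
a fixed exponent $z_0\simeq13$. He concluded that the temperature controls only
a local activation with gap $4J$, and that the dynamics in the renormalized
time continues to the ground state. Much longer simulations have since given an
extrapolated exponent of about 20 at $T=0.55J$,\cite{Janus18} just above the
proposed crossover. Activation over discrete barriers has also been seen in
four and six dimensions,\cite{SMT} and the energy left after slow cooling has
been studied numerically\cite{GSL} and by scaling arguments.\cite{HF}

It is therefore natural to ask whether activation over barriers of some finite
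height is enough to reach the ground state. On a finite lattice it is: by
Hajek's theorem,\cite{Hajek} cooling succeeds exactly when
$\sum_k\exp(-\Gamma^*/T_k)$ diverges, where $\Gamma^*$ is the depth of the
deepest metastable state. For an infinite lattice with continuously distributed
couplings, Newman and Stein\cite{NS} proved that zero-temperature dynamics ends
above the ground-state energy. In such models, strong bonds surrounded by weak
ones insulate a finite cluster from the rest of the system.

This insulation is absent in the $\pm J$ model. Every finite cluster has a
corner with at least three bonds to the outside, and these can flip the corner
at no cost. Moving domain walls might thus empty every metastable valley
without thermal activation. Gandolfi, Newman and Stein\cite{GNS} stressed this
nonlocality. They proved that some spins freeze at $T=0$ in two dimensions, and
left three dimensions open. Cerqueti and De Santis\cite{CD} studied the same
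freezing question for cluster flips and rapidly decreasing temperatures. We
know of no earlier proof that the three-dimensional $\pm J$ model retains a
residual energy, even at $T=0$.

In this paper, we determine exactly which cooling schedules take this model to
its ground-state energy. Barriers of every height must be activated. We then
draw consequences for relaxation at a constant low temperature.

The Hamiltonian on the lattice $\mathbb{Z}^3$ is
\begin{equation}
H=-\sum_{\langle x,y\rangle}J_{xy}S_xS_y,\qquad S_x=\pm1 .
\end{equation}
The couplings are independent, equal to $+1$ with probability $p\in(0,1)$ and
to $-1$ otherwise. A bond is unsatisfied if $J_{xy}S_xS_y=-1$. Flipping a spin
with $u$ unsatisfied bonds changes the energy by $4(3-u)$, so all energy
differences are multiples of 4.

The initial spins are independent and unbiased. Each site has a Poisson clock
of rate 2. A ring of the clock carries an unbiased proposed spin value and a
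uniform number $U\in(0,1)$. The proposal is accepted if the energy change
$\delta H$ is nonpositive or if $U<e^{-\beta\delta H}$, where $\beta=1/T$. This
is the single-spin-flip Metropolis dynamics in continuous time. A ring is
\emph{hot} if $U<e^{-4\beta}$. Only hot rings can raise the energy.

A schedule is a sequence $\infty>T_0\ge T_1\ge\cdots\ge0$. The temperature is
$T(t)=T_k$ for $k\le t<k+1$, and we set $e^{-\Gamma/0}=0$. Probabilities refer
to the couplings, the initial spins and the rings.

We observe two quantities. The first is the mean energy per site, $e(t)$. It is
compared with the ground-state energy per site, $\eg=\lim E_R/R^3$, where $E_R$
is the mean minimum energy of $\Lambda_R=\{1,\dots,R\}^3$ with free boundaries.
The second is the size $\ell(t)$ of the ground-state domain. A configuration is
a ground state in $\Lambda_R$ if no change of the spins in $\Lambda_R$ lowers
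its energy, and $\ell(t)$ is the supremum of the $R$ for which $S(t)$ has this
property.

\begin{theorem}
Let $T_k\to0$. Then $e(\infty)=\lim_{t\to\infty}e(t)$ exists.

(a) If $\sum_ke^{-\Gamma/T_k}=\infty$ for every $\Gamma>0$, then
$e(\infty)=\eg$ and $\ell(t)\to\infty$ in probability.

(b) If $\sum_ke^{-\Gamma/T_k}<\infty$ for some $\Gamma>0$, then
$e(\infty)>\eg$ and
\begin{equation}
\lim_{R\to\infty}\limsup_{t\to\infty}P(\ell(t)\ge R)=0 .
\label{eq:tight}
\end{equation}
\end{theorem}

The sum is the total time renormalized by the activation time of a barrier
$\Gamma$. A single gap would make divergence at $\Gamma=4$ sufficient. By
part~(b), divergence at no single $\Gamma$ is sufficient.

\begin{corollary}
For every $\Delta>0$, the schedule $T_k=\Delta/\ln(k+2)$ gives
$0<e(\infty)-\eg\le130\,\Delta^{-1/2}$. In particular, $e(\infty)$ takes
infinitely many values as $\Delta$ varies.
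\end{corollary}

\begin{corollary}
Let $e_T(t)$ be the energy after a direct quench to a constant temperature $T$.
Then $e_0(\infty)>\eg$, and $e_T(t)\to e_0(\infty)$ when $T\to0$ with
$1\ll t\ll e^{1/T}$. There is a finite $\Delta_0$ such that
$\limsup_{T\to0}e_T(e^{\Delta_0/T})<e_0(\infty)$.
\end{corollary}

\begin{corollary}
For every $\Delta>0$ there are a finite precooling
$T_0\ge\cdots\ge T_{n-1}>0$ and an $\varepsilon>0$ with the following property.
If the precooling is followed by any sufficiently low constant temperature
$T>0$, then $e(t)\ge\eg+\varepsilon$ for $n\le t\le n+e^{\Delta/T}$.
\end{corollary}

Part (a) follows from standard methods, and the main work is part (b). We shall
construct a frustrated cube, called a cage, which cannot be opened at late
times. If large ground-state domains formed, they would contain closed cages.
We then show that the couplings deep inside a closed cage can be exchanged for
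others without affecting the spins outside it. This produces permanent defects,
which rule out large ground-state domains.

We begin with three preparations. The first concerns the spread of
influence.\cite{Harris} Call a ring a parent of each later ring at the same or
a neighboring site. Only the rings at $x$ before time $t$ and their ancestors
affect $S_x(t)$. If one of them lies at distance $n$ from $x$, some path of $n$
steps from $x$ has rings in decreasing time order. This has probability at most
$(12t)^n/n!$. Hence the ancestors are almost surely finite in number, and the
Cauchy-Schwarz inequality bounds their mean number by a constant times
$(1+t)^4$. It also follows that local probabilities at fixed times are the
limits of those on large periodic lattices.

The second preparation relates our two observables. With
$\delta_R(t)=P(\ell(t)<R)$,
\begin{equation}
\frac{4\delta_R(t)}{(R+1)^3}\le e(t)-\eg\le\frac{18}{R}+6\delta_R(t).
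\label{eq:static}
\end{equation}
For the lower bound, place translates of $\Lambda_R$ with period $R+1$. No bond
joins two of them, so they can be optimized separately. Each one that was not
optimal gains at least 4, and the resulting energy per site is at least $\eg$.

For the upper bound, note that the bonds inside $\Lambda_R$ have mean energy
$e(t)(R^3-R^2)$. Their energy exceeds the free minimum by at most $12R^2$ if
$\ell(t)\ge R$, and by at most $6R^3$ in any case. Tiling space with cubes
gives $E_R\le\eg R^3+3R^2$. These facts and $|e(t)|\le3$ give the bound.

The third preparation is the free-energy method of Holley.\cite{Holley} On a
periodic lattice of $N$ sites, let $\mu_t$ be the law of the spins for given
couplings, and put
\[
f(t)=\frac1N\Big[\sum_S\mu_t(S)\big\{H(S)+T(t)\ln(2^N\mu_t(S))\big\}\Big]_J ,
\]
where $[\cdot]_J$ is the average over couplings. We have $f(0)=0$, and $f$
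exceeds the energy per site by an amount between $0$ and $T(t)\ln2$. Lowering
the temperature does not increase $f$. Between integer times, detailed balance
gives, for $T>0$,
\[
q(t):=-\frac{df}{dt}=\frac T2\Big[\sum_S\Phi\big(j_x(S),j_x(S^x)\big)\Big]_J .
\]
Here $x$ is any fixed site, $S^x$ is $S$ with $x$ flipped, $j_x=\mu_tc_x$ with
$c_x$ the flip rate, and $\Phi(a,b)=(a-b)\ln(a/b)$. At $T=0$, $q$ is the mean
rate of energy loss per site. Therefore, for every $N$,
\begin{equation}
\int_0^\infty q\,dt\le3,\quad
e(t')\le e(t)+T(t)\ln2\quad(t'\ge t).
\label{eq:budget}
\end{equation}
The second inequality passes to the infinite lattice and shows that $e(\infty)$
exists when $T_k\to0$.

A \emph{pattern} $\omega$ on a finite set $V$ specifies the couplings of all
bonds touching $V$ and the spins at their ends. Let $H(\omega)$ be the energy
of these bonds and $m_t(\omega)$ the probability of $\omega$ at time $t$. Since
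$\Phi$ is nonnegative, symmetric, convex and homogeneous, we have, for $x\in V$
and $T>0$,
\begin{equation}
q(t)\ge T\,\Phi\big(m_t(\omega)c_x(\omega),\,m_t(\omega^x)c_x(\omega^x)\big).
\label{eq:local}
\end{equation}

\pf{Proof of Theorem 1(a)}
Let $\omega$ be a pattern on $\Lambda_R$ that is not a ground state. Let
$\omega^*$ be a ground state with the same couplings and boundary spins. Flip
the spins on which they differ in lexicographic order, obtaining
$\omega=\omega_0,\dots,\omega_n=\omega^*$ with $n\le R^3$.

The pattern $\omega_j$ equals $\omega^*$ on an initial segment of $\Lambda_R$
and $\omega$ on the rest. Let $\bar\omega_j$ be the opposite combination. Each
lattice line passes between the two parts at most once, so at most $3R^2$ bonds
join them. Thus
\[
H(\omega_j)+H(\bar\omega_j)\le H(\omega)+H(\omega^*)+12R^2 .
\]
Since $H(\bar\omega_j)\ge H(\omega^*)$, we get
$H(\omega_j)\le H(\omega)+12R^2$.

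Define $u_j\ge0$ by $u_j^2=m_t(\omega_j)e^{\beta(H(\omega_j)-H(\omega))}$.
Equation~(\ref{eq:local}) and $\Phi(a,b)\ge(\sqrt a-\sqrt b)^2$ give
$(u_j-u_{j+1})^2\le\beta e^{12R^2\beta}q$. Also $u_n^2\le e^{-4\beta}$. Hence
\[
m_t(\omega)=u_0^2\le2e^{-4\beta}+2R^6e^{13R^2\beta}q .
\]
Sum over the finitely many $\omega$, multiply by $w=e^{-13R^2\beta}$,
integrate, and let $N\to\infty$. With a constant $K_R$ depending only on $R$,
\begin{equation}
\int_0^tw\,\delta_R\,ds\le K_R\Big(\int_0^tw\,e^{-4\beta}ds+3\Big).
\label{eq:slow}
\end{equation}
If $\int_0^\infty w\,ds=\infty$ and $T_k\to0$, then $\liminf_t\delta_R(t)=0$,
and Eq.~(\ref{eq:static}) yields
\begin{equation}
e(\infty)\le\eg+18/R .
\label{eq:upper}
\end{equation}
In case (a) this holds for every $R$, so $e(\infty)=\eg$. The lower bound in
Eq.~(\ref{eq:static}) then gives $\delta_R(t)\to0$.\epf

We turn to part (b), and assume until its proof is complete that
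$\sum_ke^{-\Gamma/T_k}<\infty$. A \emph{descent} from a pattern on $V$ is a
sequence of flips in $V$, none of which raises the energy. Its depth is the
total decrease. At $T=0$, patterns with a descent of positive depth eventually
disappear.\cite{NNS,GNS} The following lemma extends this idea to schedules
with infinitely many hot rings at each site.

\begin{lemma}
A pattern with a descent of depth at least $2\Gamma$ is almost surely absent at
all sufficiently late times.
\end{lemma}

\pf{Proof}
Work on a periodic lattice at times with $\beta\ge1$. If a flip
$\omega\to\omega'$ lowers the energy by $d\ge4$, then
\begin{equation}
m_t(\omega)\le e^{-\beta d/2}m_t(\omega')+q(t).
\label{eq:down}
\end{equation}
Indeed, suppose that the first term on the right is smaller than $m_t(\omega)$.
The second argument of $\Phi$ in Eq.~(\ref{eq:local}) is then at most
$e^{-2\beta}m_t(\omega)$, so $q\ge2(1-e^{-2})m_t(\omega)\ge m_t(\omega)$. At
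$T=0$ we have $q\ge4m_t(\omega)$ directly.

If the flip leaves the energy unchanged, then
\begin{equation}
m_t(\omega)\le Km_{t+1}(\omega'),
\label{eq:flat}
\end{equation}
where $K\ge1$ depends only on $V$. This holds because, with a fixed positive
probability, the only ring in $V$ or its neighbors during a unit time is one
that makes this flip.

Apply Eqs.~(\ref{eq:down}) and (\ref{eq:flat}) along a descent of $n$ flips.
Since $\beta(t)$ is nondecreasing,
\[
m_t(\omega)\le K^n\Big(e^{-\Gamma\beta(t)}+n\sum_{j=0}^nq(t+j)\Big).
\]
By Eq.~(\ref{eq:budget}), the time integral of the right side is bounded
uniformly in $N$. Hence $\int_0^\infty m_t(\omega)dt<\infty$ on the infinite
lattice. After its first occurrence beyond time $t$, the pattern persists for a
unit time with a fixed positive probability. The probability of such an
occurrence is therefore at most a constant times
$\int_t^\infty m_s(\omega)ds$, which tends to zero.\epf

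We now construct the cage. Fix an integer $h\ge\Gamma/2$ and set
\begin{gather*}
v=(65h)^3,\qquad r=8v^3,\qquad b=4h^3,\\
L=2\{b+(h+1)(2r+3)+1\}+1 .
\end{gather*}
Let $C=\{1,\dots,L\}^3$. Along each of its twelve edges, label the sites $x_k$
by the coordinate that varies. Away from the corners, $x_k$ has two neighbors
outside $C$. Call them $y_k$ and $y_k'$, so that each family forms a straight
line. Put
\begin{equation}
J_{x_ky_k}=-J_{x_ky_k'}=(-1)^k,\qquad4\le k\le L-3,
\label{eq:cage}
\end{equation}
and let all other bonds in the cell $\{-1,\dots,L+2\}^3$ be positive. With
these couplings we call $C$ a \emph{cage}. The same word is used for
translates.

We shall repeatedly use the following \emph{healing property}. Suppose that a
cube of side $n$ has only positive internal bonds, and that its set $D$ of
minus spins satisfies $0<|D|<n$. Then some site of $D$ has three plus neighbors
in the cube. To see this, choose a site $a$ of the cube such that, for each
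$i$, no site of $D$ has $i$th coordinate $a_i$. Take a site of $D$ nearest to
$a$ in lattice distance. Its three neighbors in the directions of $a$ are plus.
Flipping it does not raise the energy, whatever the outside spins are.

\begin{lemma}
If a cage contains exactly $v$ minus spins, there is a descent of depth at
least $4h$ in $\{0,\dots,L+1\}^3$, whatever the spins outside the cage.
\end{lemma}

\pf{Proof}
Since $v<L$, the healing property gives a descent that makes all of $C$ plus.
Let $F$ be the set of bonds from $D$ to the outside of $C$, and let $s$ of them
be satisfied after this descent.

A \emph{run} is a maximal straight segment of $D$ parallel to a lattice axis.
Call it free if it contains neither end of its lattice line in $C$, and let
$\rho$ be the number of free runs. No run contains both ends. Counting the two
bonds that continue each run, we find $|F|+2\rho$ bonds between $D$ and
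$C\setminus D$. The depth of the descent is therefore
\[
2(|F|+2\rho)+2s-2(|F|-s)=4(\rho+s).
\]
We may assume that $\rho<h$ and $s<h$.

Some coordinate, say the first, takes at least $v^{1/3}=65h$ values on $D$. At
least $64h$ of the corresponding planes contain no free run. In such a plane,
start from a site of $D$ and follow its run in the second direction to the
surface of $C$. Then do the same in the third direction. We arrive at a site of
$D$ on one of the four edges parallel to the first axis.

One of these edges thus contains at least $16h$ sites of $D$, of which at least
$10h$ have $4\le k\le L-3$. They form at most $\rho+2\le2h$ segments, and so
they contain at least $(10h-4h)/3=2h$ disjoint triples $x_{k-1},x_k,x_{k+1}$.
Since $s<h$, at least $h$ triples have all six outer bonds unsatisfied after
the descent.

For such a triple, Eq.~(\ref{eq:cage}) gives $S_{y_j'}=-S_{y_j}=(-1)^j$ for
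$j=k-1,k,k+1$. Each of $y_k$ and $y_k'$ then has three unsatisfied bonds: one
to $x_k$ and two along its line. These two spins are opposite, and both have a
positive bond to the site $y_k+y_k'-x_k$. One of them therefore has a fourth
unsatisfied bond, and flipping it gains at least 4. The spins so chosen for
different triples are not adjacent. We can flip them all and gain at least
$4h$.\epf

Lemmas 1 and 2 keep a uniformly magnetized cage closed at late times. The next
lemma shows that ground states contain such cages.

\begin{lemma}
Let a cubic block consist of $M^3$ cells, each with the couplings of a cage,
where $M=43(L+4)^2$. In any ground state in this block, with any boundary
condition, some cage has all its spins equal.
\end{lemma}

\pf{Proof}
Call a plaquette of the block frustrated if it contains a negative bond. By
Eq.~(\ref{eq:cage}), it then contains exactly one. Frustrated plaquettes
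belonging to different edges or different cages are disjoint.

A positive bond lies in at most three frustrated plaquettes. Indeed, a
frustrated plaquette parallel to an edge lies in the strip between the lines
$x_k$ and $y_k$, or in that between $x_k$ and $y_k'$. So only the bonds
$x_ky_k$ and $x_ky_k'$ can lie in more than two. If one of these is positive,
its transverse plaquette on the side of the face of $C$ is not frustrated.

Let $n_+$ and $n_-$ count the positive and negative bonds in the block whose
two spins differ. Every plaquette has an even number of such bonds, so
$4n_-\le3n_+$. The internal energy of the block exceeds that of the all-plus
state by
\[
2(n_+-n_-)\ge\tfrac27(n_++n_-).
\]
In a ground state this excess is at most $12M^2(L+4)^2$, the largest possible
gain from the boundary. Hence $n_++n_-\le42M^2(L+4)^2<M^3$, and some cell has
no bond with differing spins.\epf

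Next we hide a defect in the cage. Let $\Sigma_a$ be the shell of sites at
maximum-norm distance $a$ from the center of $C$. Let $Q$ be the union of the
shells with $a\le b$, a cube of side $n=8h^3+1$. Of the $6n^2$ bonds leaving
$Q$, there are $6(n-2)^2$ that do not start on an edge of $Q$. Let $\varphi$ be
the operation of reversing the signs of these couplings.

Call an interval $[j,j+1)$, with $j$ an integer, a \emph{sweep} if all its
rings in $C$ propose plus, and every site of $C$ rings in each of its $L$ equal
subintervals. For an integer $t_0$, consider two conditions.

\smallskip
\noindent(A) $C$ is a cage, its spins are all plus at time $t_0$, and it
contains fewer than $v$ minus spins at all later times.

\noindent(B) For every integer $k\ge t_0$, the interval $[k,k+(\ln k)^2]$
contains a sweep, and contains at most $h$ hot rings in $C$.
\smallskip

Condition (B) holds almost surely for all large $t_0$. Sweeps occur
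independently with a fixed positive probability, so the probability of finding
none is summable in $k$. The sequence $e^{-\Gamma/T_k}$ is monotone and
summable, so $e^{-4/T_k}\le k^{-4/\Gamma}$ for large $k$. More than $h$ hot
rings then occur with probability at most
$\{2L^3(\ln k)^2k^{-4/\Gamma}\}^{h+1}$. This is summable because
$4(h+1)/\Gamma>2$, and the Borel-Cantelli lemma applies.

\begin{lemma}
Assume (A) and (B). Let $S'(t)$ evolve from $S'(t_0)=S(t_0)$ with the same
rings as $S(t)$, but with couplings $\varphi J$. Then, for these couplings,
reversing all spins in $Q$ lowers the energy of $S'(t)$ at every $t\ge t_0$.
\end{lemma}

\pf{Proof}
We use the closure of bootstrap percolation.\cite{AL} For a finite set $A$, let
$\bar A$ be obtained by repeatedly adding any site that has two neighbors in
the current set. It has two properties.

First, $|\bar A|\le8|A|^3$. Let $P_i$ be the set of $i$th coordinates of $A$,
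with all gaps of length one filled. Then $|P_i|\le2|A|$, and no site outside
$P_1\times P_2\times P_3$ has two neighbors in it.

Second, suppose that a site $x$ is added to a set $A$ with $|A|<v$. Every new
site of the closure is then within distance $r$ of $x$. Indeed, each new site
other than $x$ has at most one neighbor in $\bar A$, so it has a new neighbor
that was added earlier. The new sites are thus connected to $x$, and there are
at most $8v^3=r$ of them.

Now start at an integer time $k\ge t_0$ at which $S'=S$ and both are plus on
$C$. Consider the period up to the end of the next sweep. Let $Y$ be the set of
sites of $C$ with a hot ring in this period, so that $|Y|\le h$.

Let $D(t)$ be the set of minus spins of $S(t)$ in $C$. A site that is neither
in $Y$ nor on the surface of $C$ can join $D$ only if it has three neighbors in
$D$. This does not enlarge $\bar D$, and neither does the removal of a site. By
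the second property, $\bar D(t)$ stays within distance $r$ of $Y$ or of the
surface of $C$.

Choose $a$ with $b+2\le a\le b+2+h(2r+3)$ such that $\Sigma_{a-1}$, $\Sigma_a$
and $\Sigma_{a+1}$ are farther than $r$ from $Y$. This is possible because each
site of $Y$ excludes at most $2r+3$ values. By the choice of $L$, these shells
are also farther than $r$ from the surface. They remain plus in $S$ throughout
the period.

We claim that $\Sigma_a$ also remains plus in $S'$. As long as it does, $S'=S$
outside $\Sigma_a$, since the couplings and rings there are the same. Inside
$\Sigma_a$, each site has at most one negative bond. A plus spin there
therefore needs a hot ring or two minus neighbors in order to flip. So the
minus spins of $S'$ inside $\Sigma_a$ belong to $\bar Y$. This set has at most
$8h^3=n-1$ sites, all within distance $r$ of $Y$, and it misses $\Sigma_{a-1}$.
Each site of $\Sigma_a$ thus has six plus neighbors, six positive bonds and no
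hot ring. It cannot flip, which proves the claim.

During the sweep no spin in $C$ turns minus. By the healing property, each
subinterval removes a minus spin of $S$ from $C$, until none is left. The same
holds for the minus spins of $S'$ inside $\Sigma_a$. If some lie in $Q$, apply
the healing property to $Q$. Otherwise take one at the greatest lattice
distance from the center. It has a plus neighbor in an outward direction along
each axis, and these three bonds are positive.

At the end of the sweep, therefore, $S'=S$ and both are plus on $C$, so the
argument can be repeated. At all times at most $n-1$ spins of $S'$ in or next
to $Q$ are minus. Each touches at most three bonds leaving $Q$, and each such
bond alters the cost of reversing $Q$ by at most 4. That cost is at most
\[
12n^2-24(n-2)^2+12(n-1),
\]
which is negative since $n\ge9$.\epf

It remains to show that the exchanged couplings really occur together with the
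same spin configuration. The next lemma holds for every schedule, including
$T=0$.

\begin{lemma}
Let $t_0$ be an integer and $G$ a measurable set of pairs $(J,S)$. If
$(J,S(t_0))\in G$ has positive probability, so does $(J,S(t_0))\in\varphi G$.
\end{lemma}

\pf{Proof}
Take the rings before $t_0$ at the ends of the bonds changed by $\varphi$,
together with all their ancestors. This set $\mathcal R$ is almost surely
finite. It contains the parents of each of its members, so we may execute the
rings of $\mathcal R$ before all others without changing $S(t_0)$. Each ring
keeps its own temperature.

Now regard the configuration obtained after executing $\mathcal R$ as the
initial configuration, and erase $\mathcal R$. Again $S(t_0)$ is unchanged. No
remaining ring before $t_0$ uses a bond changed by $\varphi$, so we may also
replace $J$ by $\varphi J$.

At each site, the rings of $\mathcal R$ precede all the others. Our
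modification is therefore given by one of countably many maps $\Psi$ of the
following form: at finitely many prescribed sites, erase the rings before
prescribed rational times and assign prescribed initial spins, and then apply
$\varphi$. The image of $P$ under the first step is $P$ conditioned on an event
of positive probability. The operation $\varphi$ changes probabilities by a
bounded factor. Hence the preimage of a null event under $\Psi$ is null.

Up to a null set, the event $(J,S(t_0))\in G$ is covered by the preimages of
the event $(J,S(t_0))\in\varphi G$ under these maps. The latter event therefore
cannot be null.\epf

\pf{Proof of Theorem 1(b)}
Suppose that Eq.~(\ref{eq:tight}) fails. By monotonicity in $R$, there is an
$\alpha>0$ such that $\limsup_tP(\ell(t)\ge R)\ge2\alpha$ for all $R$. Choose
$R$ so large that $\Lambda_R$ contains a block of Lemma 3 with probability at
least $1-\alpha$. A ground state in $\Lambda_R$ is a ground state in that
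block.

A cage has finitely many possible positions in $\Lambda_R$, and the law of the
process is invariant under a global spin flip. By Lemma 3 there is thus a fixed
position $C$ with
\[
\limsup_{t\to\infty}P(C\text{ is a cage and }S(t)=+\text{ on }C)>0 .
\]
The same holds along integer times, since with a fixed positive probability $C$
has no ring during a unit time.

By Lemmas 1 and 2, almost surely a cage never contains exactly $v$ minus spins
after some time. The number of minus spins changes by one at a time, and (B)
holds for all large $t_0$. Hence there is an integer $t_0$ for which (A) and
(B) hold together with positive probability.

Let $G$ be the set of values of $(J,S(t_0))$ for which the later rings make (A)
and (B) hold with positive probability. Then $G$ has positive probability, and
by Lemma 5 so does $\varphi G$. Call $Q$ a \emph{permanent defect} if its
reversal lowers the energy at all sufficiently late times. The rings after
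$t_0$ are independent of $(J,S(t_0))$, so Lemma 4 shows that $Q$ is a permanent
defect with positive probability.

The process is a translation-covariant function of independent, identically
distributed variables, and is therefore ergodic under translations. So the
probability that $\Lambda_R$ contains a permanent defect tends to one as
$R\to\infty$. On this event $\ell(t)<R$ at all late times. By Fatou's lemma,
$\limsup_tP(\ell(t)\ge R)<2\alpha$ for large $R$, which is a contradiction.

This proves Eq.~(\ref{eq:tight}). Finally, choose $R$ with
$\liminf_t\delta_R(t)\ge1/2$. Equation~(\ref{eq:static}) gives
$e(\infty)-\eg\ge2/(R+1)^3$.\epf

\pf{Proof of Corollary 1}
The sum converges for $\Gamma>\Delta$, which gives the lower bound. For
$\Delta\ge13$, Eq.~(\ref{eq:upper}) applies with
$R=\lfloor\sqrt{\Delta/13}\rfloor\ge\frac12\sqrt{\Delta/13}$, and
$36\sqrt{13}<130$. For $\Delta<13$ the upper bound is trivial.\epf

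\pf{Proof of Corollary 2}
Theorem 1(b) gives $e_0(\infty)>\eg$. Run the dynamics at temperatures $T$ and
$0$ with the same couplings, initial spins and rings. A spin can differ only if
one of the rings that affect it is hot. Hence $|e_T(t)-e_0(t)|$ is at most a
constant times $(1+t)^4e^{-4/T}$, which gives the plateau.

Next take $R$ with $18/R<e_0(\infty)-\eg$, and put $\Delta_0=14R^2$. By
Eq.~(\ref{eq:slow}), the average of $\delta_R$ over $[0,e^{\Delta_0/T}]$ tends
to zero with $T$. Equations~(\ref{eq:static}) and (\ref{eq:budget}) then give
$\limsup_{T\to0}e_T(e^{\Delta_0/T})\le\eg+18/R$.\epf

\pf{Proof of Corollary 3}
Suppose that the statement fails for some $\Delta$. Start with one step at
temperature 1 and extend the schedule in stages. At stage $j$, regard the part
already built as a precooling. By assumption there is a positive $T\le1/j$,
lower than all earlier temperatures, at which the energy is below $\eg+1/j$ at
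some moment within a further time $e^{\Delta/T}$. Append
$\lceil e^{\Delta/T}\rceil$ steps at this temperature.

The resulting schedule has $e(\infty)=\eg$. However, stage $j$ contributes at
most $2e^{-j}$ to $\sum_ke^{-(\Delta+1)/T_k}$. This contradicts
Theorem~1(b).\epf

In summary, we have obtained a necessary and sufficient condition for cooling
to take the three-dimensional $\pm J$ Ising model to its ground-state energy.
The energy has a plateau with an activated lifetime, as observed for the
correlation length in Ref.~\citen{Nakamura}. However, neither the gap $4J$ nor
any other finite gap suffices to reach the ground state. For example, the
schedule $T_k=8J/\ln(k+2)$ makes the renormalized time $\sum_ke^{-4J/T_k}$
diverge as a power of the number of steps, yet the ground-state domains remain
bounded.

Our results have three limitations. First, the defects we construct are
extremely rare, and the proof gives no numerical lower bound on the residual
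energy. The value $z_0\simeq13$ may well describe the times accessible to
simulations. Second, we control the energy and $\ell(t)$, but not the replica
correlation length $\xi(t)$, which might grow in the presence of defects. The
results therefore do not decide between the RSB and droplet pictures. Third,
for a direct quench to a constant temperature, we have proved a residual energy
uniform in $T$ only for $t\ll e^{J/T}$. Whether the precooling in Corollary 3
can be omitted remains open.

It would also be interesting to treat the {\it XY} and Heisenberg models.
Lemma 4 relies on a shell of spins that stays exactly constant while the
interior evolves. Continuous spins have no such shell, and a different way of
hiding a defect would be needed.

\end{document}
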